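\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Maximally Recoverable LRCs: A superpolynomial field size\\ lower bound for two local groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,r,h,a,q)$-Local Reconstruction Code (LRC) is a linear code over $\F_q$ with $g=n/r$ local groups of size $r$, with $a$ parity checks inside each group and $h$ further checks on the whole codeword. It is Maximally Recoverable (MR) if it corrects $a$ erasures per group together with any $h$ others. Gopi, Guruswami and Yekhanin proved the first superlinear lower bound on the field size of such codes. Their bound never exceeds $n^{g-1}$, and they asked whether fields of linear size suffice when $g=2$.

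We show that even fields of polynomial size do not suffice in general. For every $g\ge2$, an MR LRC with $m=\min\{a,h,r-a-h\}$ must have
\[
q\ge m^{\Omega(\sqrt{\log\log\log m})},
\]
and in characteristic two it must have $q\ge m^{(\log m)^{1/12}}$ once $m$ is large. In particular, codes with two local groups and $a=h=\lfloor n^{\varepsilon}\rfloor$, whose rate tends to one, need fields of superpolynomial size. The same bounds hold for maximum distance profile convolutional codes of memory one, where the known lower bounds were at most quadratic. The proof combines a covering lemma of Sauer--Shelah type with a structural result about arbitrary MDS codes: an additive subcode that meets many small shortenings contains a line over a large subfield.
\end{abstract}

\section{Introduction}

A storage system often loses a single machine and only rarely loses many at once. Local Reconstruction Codes (LRCs) are built around this distinction~\cite{HSX}. The $n$ symbols of a codeword are split into $g=n/r$ local groups of size $r$. Each group satisfies $a$ parity checks of its own, so up to $a$ lost symbols can be rebuilt within the group. Another $h$ heavy parity checks involve all the symbols and guard against larger losses.

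The most such a code can do is to correct $a$ erasures in every group and $h$ more in arbitrary positions. Codes that do this are called Maximally Recoverable (MR), or partial MDS~\cite{BHH,GHJY}. They exist over every sufficiently large field. The cost of encoding and decoding grows with the field, so one wants to know how large it has to be. Deployed codes have few local groups, typically two, three or four~\cite{BG}. This is also the regime in which lower bounds have been weakest.

\subsection{State of the art and our results}

The following upper bounds on the field size are known.
\begin{itemize}
\itemsep=0ex
\item If $a=0$ or $h\le2$, fields of size $O(n)$ suffice~\cite{BHH,GGY}.
\item In general, fields of size $O(\max\{g,r\})^{\min\{h,r-a\}}$ suffice~\cite{GG,CMST}.
\item For fixed $g$, fields of size $O(n)^{(g-1)(a+h/g)}$ suffice~\cite{HY,DG}.
\end{itemize}
In the other direction, Gopi, Guruswami and Yekhanin~\cite[Theorem 1.1]{GGY} proved that for fixed $a$ and $h\geq 2$,
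\begin{equation}\label{eq:ggy}
q\ge\Omega_{a,h}(n\cdot r^{\alpha}),\qquad \alpha=\frac{\min\{a,\,h-2\lceil h/g\rceil\}}{\lceil h/g\rceil}.
\end{equation}
An explicit form of their bound is superpolynomial when $g$, $a$ and $h$ all grow suitably. But $\alpha\le g-2$ always, so for a fixed number of groups~\eqref{eq:ggy} stops at $n^{g-1}$ however many parities the code has. For two groups it is at best linear, and~\cite{GGY} asks whether linear field size can then be achieved. To our knowledge, it has remained possible that for every fixed $g$, a field of size $n^{O_g(1)}$ suffices for all $a$ and $h$.

\medskip\noindent\textbf{Lower bound.} We rule this out for every $g\ge2$. Logarithms are binary.

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ such that every maximally recoverable $(n,r,h,a,q)$-LRC with $g\ge2$ local groups and $m=\min\{a,h,r-a-h\}\ge m_0$ satisfies
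\begin{equation}\label{eq:main}
q\ge m^{\frac1{12}\sqrt{\log\log\log m}}.
\end{equation}
If $q$ is a power of two, then moreover
\begin{equation}\label{eq:main2}
q\ge m^{(\log m)^{1/12}}.
\end{equation}
\end{theorem}

\noindent For $g=2$, or any other fixed $g$, this has the following consequences.
\begin{itemize}
\itemsep=0ex
\item If $a,h,r-a-h\ge n^{\Omega(1)}$, then $q\ge n^{\omega(1)}$ in every characteristic.
\item In the same range, fields of characteristic two need $q\ge n^{\Omega((\log n)^{1/12})}$.
\end{itemize}

The theorem requires $a$ and $h$ to grow. When they are constant it adds nothing to~\eqref{eq:ggy}. The statement one would ultimately like is $q\ge r^{\Omega(\min\{a,h\})}$ for two groups and constant $a,h$, and we do not prove this. We have not optimized the constants in~\eqref{eq:main} and~\eqref{eq:main2}.

\medskip\noindent\textbf{Convolutional codes.} Our proof uses the local parities of only one group, and it applies to any matrix of the two-level shape in Definition~\ref{def:two}. Such matrices also describe maximum distance profile (MDP) convolutional codes of length $n$, dimension $k$ and degree $k$, where $n>2k$. For these codes Shi, Qiu and Fang~\cite{SQF} recently proved $q=\Omega(n^2/\log^2n)$ at any fixed rate.

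\begin{corollary}\label{cor:mdp}
If an $(n,k,k)$ MDP convolutional code over $\F_q$ exists with $n>2k$ and $k\ge m_0$, then the bounds of Theorem~\ref{thm:main} hold with $m=k$. In particular, $q\ge n^{\omega(1)}$ at any fixed rate below $1/2$.
\end{corollary}

\subsection{Our techniques}

The proof of~\eqref{eq:ggy} applies the second moment method to a random hyperplane, for erasures distributed over the groups in one fixed way. We instead use many distributions, at widely separated scales, and gain a little at each scale.

Take a combination of the heavy parity checks that vanishes on $h-t$ of the relevant columns of the second group. Maximal recoverability says that its restriction $\phi$ to the first group cannot agree with a combination of the local checks in $a+t$ places. We turn this into a descent, in three steps.

First we show that a long MDS code has a word that takes its value in prescribed sets $Y_w$ in noticeably more places than its dimension, provided that the affine span of each $Y_w$ over the prime field contains zero. Hence the vectors $\phi$ cannot realize all combinations of values from many such sets.

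Next, a covering lemma shows that the vectors $\phi$ fall into few classes. In each class, almost every coordinate is confined to an affine hyperplane that misses zero. Differences of vectors in one class therefore lie, coordinate by coordinate, in strictly smaller additive subgroups. They are again vectors of the same kind, for a larger value of $t$, so the argument can be repeated.

A subgroup might shrink by only a factor of two in each round, and we cannot afford $\log q$ rounds. The third step shows that the subgroups can be taken to be vector spaces over subfields of size $m^{\Omega(1)}$. If $q=m^{\theta}$, such spaces have only $O(\theta^2)$ possible sizes, and the descent ends in a contradiction.

The first and third steps rest on the same fact. Suppose that a subset of an MDS code has about $2^{\sigma}$ values in each coordinate, and is nearly as large as this permits. Then $\sigma/\log q$ is close to a fraction with a small denominator. Otherwise a fiber of a random linear map would violate the Plotkin bound.

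\subsection{Related work}

The survey~\cite{BG} covers MR codes in general. Superpolynomial lower bounds are known for grid topologies~\cite{GHK,KLR} and for higher order MDS codes~\cite{BDG}. Kurz~\cite{Kurz} gives lower bounds for grids with few rows, with exponents that grow with the number of rows in fixed characteristic.

The closest work on two-level matrices is~\cite{SQF}. It counts incidences between points and hyperplanes to obtain $q=\Omega_k(n^{2-2/k})$ for $(n,k,k)$ MDP codes with fixed $k\ge3$, along with the bound quoted above. It also constructs such codes over fields of size $O_k(n^{\lceil k/2\rceil})$.

The proof of our covering lemma adapts an argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM}, who disambiguate partial concept classes by tracking the number of shattered sets.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and reduces both results to two-level matrices. Section~\ref{sec:lower} states three lemmas, proves the covering lemma, and deduces the lower bound. The other two lemmas concern arbitrary MDS codes and are proved in Sections~\ref{sec:additive} and~\ref{sec:hit}. Section~\ref{sec:open} lists open problems.

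\section{Preliminaries}\label{sec:prelim}

We use the following standard facts about an $[N,k]$ MDS code $D$ over $\F_q$~\cite{MS}.
\begin{itemize}
\itemsep=0ex
\item A non-zero word has fewer than $k$ zeros, so any $k$ coordinates determine a word.
\item The dual code $D^\perp$ is MDS. If $k\ge2$, then $N\le q+k-1$.
\item Let $D[S]$ be the set of words supported in $S$. If $|S|=N-k+s$ with $1\le s\le k$, then $D[S]$ is an MDS code of dimension $s$ on $S$, and its dual is the restriction of $D^\perp$ to $S$.
\end{itemize}

\begin{definition}
An $(n,r,h,a,q)$-LRC with $g=n/r$ local groups is a code over $\F_q$ with a parity check matrix
\[
H=\begin{bmatrix}A_1&&\\&\ddots&\\&&A_g\\B_1&\cdots&B_g\end{bmatrix},
\]
where each $A_i$ is an $a\times r$ matrix whose $a\times a$ minors are non-zero, and each $B_i$ is an $h\times r$ matrix. It is \emph{maximally recoverable} if any $ga+h$ columns of $H$ that include at least $a$ from each group are linearly independent.
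\end{definition}

\begin{definition}\label{def:two}
A \emph{two-level matrix of order $m$} is a matrix
\[
\begin{bmatrix}A&0\\B&G\end{bmatrix},\qquad A\in\F_q^{a\times n_1},\quad G\in\F_q^{h\times n_2},\qquad \min\{a,\,h,\,n_1-a,\,n_2-h\}\ge m,
\]
in which any $a+h$ columns that include at least $a$ from the left block are linearly independent.
\end{definition}

\begin{lemma}\label{lem:reduce}
An MR $(n,r,h,a,q)$-LRC with $g\ge2$ and $m=\min\{a,h,r-a-h\}\ge1$ yields a two-level matrix of order $m$ over $\F_q$. An $(n,k,k)$ MDP code with $n>2k$ and $k\geq2$ yields one of order $k$.
\end{lemma}

\begin{proof}
For each $i\ge2$, use the rows of $A_i$ to clear the first $a$ columns of $B_i$. Take $A=A_1$ and $B=B_1$, and let $G$ consist of the last $r-a$ columns of $B_2$. Choose $a+h$ columns as in Definition~\ref{def:two}, and add the first $a$ columns of every group $i\ge2$. The resulting square submatrix of $H$ is invertible and block triangular, and one of its diagonal blocks is the submatrix we chose.

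An $(n,k,k)$ code with $n>2k$ that is MDP has a generator matrix $G_0+zG_1$, where $G_0,G_1\in\F_q^{k\times n}$, such that every full-size minor of $\left[\begin{smallmatrix}G_0&G_1\\0&G_0\end{smallmatrix}\right]$ using at most $k$ of the first $n$ columns is non-zero~\cite[Section II]{SQF}. Take $A=G=G_0$ and $B=G_1$.
\end{proof}

\noindent\textbf{Notation.} We write $\F=\F_q$, $q=p^d$ with $p$ prime, $\ell=\log q$ and $L=\lceil\ell\rceil$. The trace to $\F_p$ is $\Tr$. We assume throughout that $q$ exceeds a large absolute constant, and all implied constants are absolute. For a set $W$ of vectors, $W(x)$ is the set of their values at the coordinate $x$, and $jW$ is the set of sums of $j$ members of $W$.

An $[N,k]$ MDS code $D$ is \emph{$P$-long} if $k\ge2$, $P\ge12L^3$ and $N\ge2P^2k$. This implies $P\le q$ and $N\le2q$. We put
\begin{equation}\label{eq:T}
T(P)=\big\lceil c_0(\ell/\log P)^3\log\ell\big\rceil,
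\end{equation}
where $c_0$ is a large constant fixed in Proposition~\ref{prop:plateau}.

Order the coordinates of $D$ uniformly at random. For $1\le s\le k$, let $D_s$ be the $s$-dimensional subcode that vanishes on the first $k-s$ coordinates in this order. The remaining coordinates are \emph{live} for $D_s$. Probabilities of events involving $D_s$ refer to this order.

\section{The lower bound}\label{sec:lower}

By Lemma~\ref{lem:reduce}, Theorem~\ref{thm:main} and Corollary~\ref{cor:mdp} follow from the next statement.

\begin{theorem}\label{thm:two}
If a two-level matrix of order $m\ge m_0$ exists over $\F_q$, then~\eqref{eq:main} holds, and~\eqref{eq:main2} holds when $p=2$.
\end{theorem}

\subsection{Three lemmas}

Call $Y\subseteq\F$ \emph{centered} if $|Y|\le d+1$ and the affine span of $Y$ over $\F_p$ contains $0$. Any set whose affine span contains $0$ has a centered subset, namely an affine basis of that span. For an integer $t\ge2L$, define $P_t$ and $M_t$ by
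\begin{equation}\label{eq:Pt}
\log P_t=\begin{cases}\lceil\ell^{3/4}\log\ell\rceil&\text{if }p=2,\\ \lceil\ell^{9/10}(\log t)^{1/10}\log\ell\rceil&\text{if }p>2,\end{cases}
\qquad\qquad M_t=4tP_t^3.
\end{equation}

\begin{lemma}\label{lem:hit}
Let $t\ge2L$, let $C$ be an $[M_t,\,M_t-tP_t]$ MDS code, and assign a centered set $Y_w$ to each coordinate $w$. Then some word of $C$ has its value in $Y_w$ for at least $\dim C+t$ coordinates $w$.
\end{lemma}

\begin{lemma}\label{lem:subfield}
Let $D$ be a $P$-long $[N,k]$ MDS code and $W$ an additive subgroup of $D$. Let $s\ge2L$ and suppose that $s'=sL^{3T(P)}\le k$. Except with probability $2^{1-s}$, the following holds. If $W\cap D_s\ne0$, then $W\cap D_{s'}$ contains $\K c$ for some word $c\ne0$ and some subfield $\K$ with $|\K|\ge P/80$.
\end{lemma}

We prove Lemma~\ref{lem:subfield} in Section~\ref{sec:additive} and Lemma~\ref{lem:hit} in Section~\ref{sec:hit}.

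For the third lemma, let $\Omega$ be a set of at most $q$ coordinates. A \emph{pattern} is a subset $I\subseteq\Omega$ together with a centered set $Y_w$ for each $w\in I$. Its size is $|I|$. A family $\cF\subseteq\F^\Omega$ \emph{shatters} the pattern if every vector in $\prod_{w\in I}Y_w$ is the restriction of a member of $\cF$. A \emph{box} is a set of the form
\[
\{\phi\in\F^\Omega:\ \lambda_w(\phi(w))=1\text{ for all }w\notin E\},
\]
where the $\lambda_w:\F\to\F_p$ are $\F_p$-linear. The coordinates in $E$ are called \emph{exceptional}.

\begin{lemma}\label{lem:cover}
If $\cF$ shatters no pattern of size $M$, then $\cF$ is covered by at most $2^{ML^5}$ boxes, each with at most $4M$ exceptional coordinates.
\end{lemma}

\begin{proof}
For a non-empty $\cG\subseteq\cF$, let $\Sh(\cG)$ be the set of patterns it shatters. This set contains the empty pattern, and all its members have size below $M$. So
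\[
1\le|\Sh(\cG)|\le(|\Omega|q^{d+1}+1)^M\le q^{(d+3)M}.
\]
Let $\cG_{w,y}=\{\phi\in\cG:\phi(w)=y\}$. Call $y$ \emph{heavy} at $w$ if $\cG_{w,y}$ shatters at least a $1-\frac1{2(d+1)}$ fraction of $\Sh(\cG)$. Let $E$ be the set of $w$ whose heavy values have $0$ in their affine span.

Fix $w\in E$ and a centered set $Y$ of heavy values at $w$. At least half of $\Sh(\cG)$ is shattered by all the $\cG_{w,y}$ with $y\in Y$. Each of these patterns either involves $w$, or extends by $Y_w=Y$ to a member of $\Sh(\cG)$ that does. Thus at least a quarter of $\Sh(\cG)$ involves $w$. Summing over $w$ gives $|E|\le4M$. For each $w\notin E$, choose $\lambda_w$ equal to $1$ on all heavy values. This associates a box with $\cG$.

Given $\phi\in\cF$, start with $\cG=\cF$. While $\phi$ is outside the box of $\cG$, pick $w$ such that $\phi(w)$ is not heavy, and replace $\cG$ by $\cG_{w,\phi(w)}$. Each step multiplies $|\Sh(\cG)|$ by less than $1-\frac1{2(d+1)}$, so there are $O(M\ell^3)$ steps. The final box contains $\phi$ and is determined by the recorded pairs $(w,\phi(w))$. Hence only $2^{O(M\ell^4)}\le2^{ML^5}$ boxes occur.
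\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Delete columns so that $n_1=a+m$ and $n_2=h+m$. The minors with exactly $a$ left columns show that $A$ and $G$ generate MDS codes. In particular $q>m$. Write $q=m^\theta$, and suppose that $q$ is smaller than claimed. Then $1\le\theta\le(\log m)^{1/12}$ in either case.

Use the rows of $A$ to clear the first $a$ columns of $B$, and let $\Omega$ be the remaining $m$ left columns. Put $P=m^{1/4}$ and $k=\lfloor m^{1/4}\rfloor$. Let $D$ consist of the words $fG$ that vanish on the first $h-k$ right columns, with those columns removed. It is a $P$-long $[m+k,k]$ MDS code. For the word $c\in D$ that comes from $fG$, let $\phi_c\in\F^\Omega$ be the restriction of $fB$ to $\Omega$. The map $c\mapsto\phi_c$ is $\F$-linear. Define
\[
\cF_t=\{\phi_c:\ c\in D\setminus\{0\}\text{ has at least }k-t\text{ zeros}\}.
\]

\begin{claim}\label{claim:noshatter}
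If $2L\le t\le k$ and $M_t\le m$, then $\cF_t$ shatters no pattern of size $M_t$.
\end{claim}

\begin{proof}
Suppose it shatters a pattern on $I$, where $|I|=M_t$. Let $a'=M_t-tP_t\le a$. The words $uA$ that vanish on the first $a-a'$ columns restrict on $I$ to an $[M_t,a']$ MDS code. By Lemma~\ref{lem:hit} and shattering, one of them agrees with some $\phi_c\in\cF_t$ on $a'+t$ coordinates of $I$. Let $f\ne0$ correspond to $c$. Then $fB-uA$ has at least $a+t$ zeros, and $fG$ has at least $h-t$ zeros. So a non-trivial combination of the rows vanishes on $a+h$ columns, of which $a+t$ are on the left. This contradicts Definition~\ref{def:two}.
\end{proof}

A \emph{stage} consists of an integer $t$ with $2L\le t\le k$, a set $J\subseteq\Omega$, and additive subgroups $V_w\subseteq\F$ for $w\in J$, with two properties.
\begin{enumerate}
\itemsep=0ex
\item Each $V_w$ is a vector space over a subfield with at least $P/80$ elements.
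\item With probability at least $2^{-t}$, the code $D_t$ contains a word $c\ne0$ such that $\phi_c(w)\in V_w$ for all $w\in J$.
\end{enumerate}
The initial stage has $t=2L$, $J=\Omega$ and $V_w=\F$.

\begin{claim}\label{claim:step}
Given a stage $(t,J,V_w)$, put $s=2t+M_tL^5+2$ and $t'=sL^{3T(P)}$. If $t'\le k$, then there is a stage $(t',J',V'_w)$ with $J'\subseteq J$, $|J\setminus J'|\le4k$, and $V_w'\subsetneq V_w$ for all $w\in J'$.
\end{claim}

\begin{proof}
We have $M_t\le t'\le k$. Cover $\cF_t$ by boxes, using Claim~\ref{claim:noshatter} and Lemma~\ref{lem:cover}. For a given box, let $\cC$ be the set of words $c\ne0$ such that $\phi_c$ lies in the box and $\phi_c(w)\in V_w$ for all $w\in J$. For some box,
\[
\Pr[\cC\cap D_t\ne\emptyset]\ge2^{-t-M_tL^5}=4\cdot2^{t-s}.
\]
Fix this box, with functionals $\lambda_w$. Let $J'$ be $J$ without its exceptional coordinates, and let
\[
W=\{c\in D:\ \phi_c(w)\in V_w\cap\ker\lambda_w\text{ for all }w\in J'\}.
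\]
Then $W$ is an additive subgroup containing all differences of words of $\cC$. Since $\cC\neq\emptyset$, we have $V_w\cap\ker\lambda_w\subsetneq V_w$ for all $w\in J'$.

Condition on the first $k-s$ coordinates in the random order, and suppose that $W\cap D_s=0$. Then $D_s$ contains at most one word of $\cC$. This word has fewer than $k$ zeros, so it lies in $D_t$ with probability at most $(k/m)^{s-t}\le2^{t-s}$. It follows that
\[
\Pr[W\cap D_s\ne0]\ge3\cdot2^{t-s}.
\]
By Lemma~\ref{lem:subfield}, with probability at least $2^{-s}$ the group $W\cap D_{t'}$ contains some $\K c$ with $c\ne0$ and $|\K|\ge P/80$. There are at most $d$ subfields, so one fixed $\K$ works with probability at least $2^{-s}/d\ge2^{-t'}$.

Let $V'_w$ be the largest $\K$-subspace of $V_w\cap\ker\lambda_w$. If $\K c\subseteq W$, then $\phi_c(w)\in V_w'$ for all $w\in J'$. This gives the new stage.
\end{proof}

In every stage $|V_w|=q^{u/e}$ for integers $0\le u\le e\le\ell/\log(P/80)\le5\theta$. There are at most $25\theta^2+1$ such numbers. Put $R=\lceil25\theta^2\rceil+1$. If Claim~\ref{claim:step} could be applied $R$ times, some coordinate $w$ would survive, since $4kR<m$. Its subgroup $V_w$ would take $R+1$ different sizes, which is impossible. It remains to check that $t$ stays below $k$ for $R$ rounds.

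By~\eqref{eq:T} we have $T(P)=O(\theta^3\log\ell)$, so each round satisfies
\begin{equation}\label{eq:growth}
\log t'\le\log t+3\log P_t+O(\theta^3\log^2\ell).
\end{equation}

\smallskip\noindent\textbf{Case 1:} $p=2$ and $\theta\le(\log m)^{1/12}$. Since $\ell=\theta\log m$, after $R$ rounds we have
\[
\log t=O\big(\theta^2\ell^{3/4}\log\ell+\theta^5\log^2\ell\big)=O\big((\log m)^{47/48}\log\log m\big)=o(\log m).
\]

\smallskip\noindent\textbf{Case 2:} $p>2$ and $\theta\le\frac1{12}\sqrt{\log\log\log m}$. Then $R\le\frac15\log\log\ell$. Suppose that $\log t\le\xi\ell$, where $\ell^{-1/2}\le\xi\le(\log\ell)^{-30}$. By~\eqref{eq:Pt} and~\eqref{eq:growth},
\[
\log t'\le(2\xi+3\xi^{1/10}\log\ell)\,\ell\le5\xi^{1/15}\ell\le\xi^{1/16}\ell.
\]
Let $\xi_j=\ell^{-16^{-j}/2}$. Since $16^R\le(\log\ell)^{4/5}$, we have $\xi_j\le(\log\ell)^{-30}$ for all $j\le R$. By induction, $\log t\le\xi_j\ell$ after $j$ rounds. After $R$ rounds, $\log t\le\ell(\log\ell)^{-30}=o(\log m)$.

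\smallskip
In both cases $t\le k$ throughout, provided that $m_0$ is large. This contradiction proves the theorem, since for large $m$ the bound~\eqref{eq:main2} implies~\eqref{eq:main}. \qed

\section{Additive subcodes of MDS codes}\label{sec:additive}

In this section $D$ is a $P$-long $[N,k]$ MDS code. The \emph{width} $\sigma(W)$ of a non-empty set $W\subseteq D$ is the logarithm of the $\lceil N/P\rceil$-th smallest of the $N$ numbers $|W(x)|$. It lies in $[0,\ell]$ and is monotone under inclusion. If $W$ is an additive subgroup, its width is a multiple of $\log p$, and is positive unless $W=0$.

Suppose that $W\subseteq D_s$. At least $N/P-k\ge Ps$ live coordinates satisfy $|W(x)|\le2^{\sigma(W)}$. We call these the \emph{narrow} coordinates of $W$. Any $s$ of them determine a word, so
\begin{equation}\label{eq:singleton}
\log|W|\le s\,\sigma(W).
\end{equation}

\subsection{Finding a scale where the width is stable}

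Our first lemma is a partial converse to~\eqref{eq:singleton}: width at one scale forces size at a larger scale.

\begin{lemma}\label{lem:lift}
Fix $W\subseteq D$ with $0\in W$, integers $1\le s<s'\le k$, and an integer $\rho\ge12s'/P$. Except with probability $2^{-\rho}$,
\[
\log|(s'W)\cap D_{s'}|\ge(s'-s-\rho)\,\sigma(W\cap D_s).
\]
\end{lemma}

\begin{proof}
For $u=s',\dots,s+1$, the code $D_{u-1}$ is obtained from $D_u$ by requiring a zero at a uniformly random live coordinate $x_u$. Call this step \emph{thin} if $|(W\cap D_u)(x_u)|<2^{\sigma(W\cap D_u)}$. Fewer than $N/P$ coordinates satisfy this inequality, and at least $N/2$ are live. So, given the earlier steps, a step is thin with probability at most $2/P$. The probability of $\rho$ or more thin steps is at most $\binom{s'}{\rho}(2/P)^\rho\le2^{-\rho}$.

Choose $R_u\subseteq W\cap D_u$ containing one word for each value that occurs at $x_u$. The sums $\sum_uc_u$ with $c_u\in R_u$ are distinct. Indeed, the value at $x_{s'}$ determines $c_{s'}$, then the value at $x_{s'-1}$ determines $c_{s'-1}$, and so on. All these sums lie in $(s'W)\cap D_{s'}$. For every step that is not thin, $\log|R_u|\ge\sigma(W\cap D_s)$.
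\end{proof}

Next we show that~\eqref{eq:singleton} can be nearly tight only for special widths. Put $Q=\lceil5\ell/\log P\rceil$.

\begin{lemma}\label{lem:quant}
Let $s\ge5$ and $\eta>0$. Suppose that $W\subseteq D_s$ has width $\sigma$ and $\log|W|\ge(\sigma-\eta)s$. Then $|\sigma-\ell u/v|\le Q\eta$ for some integers $1\le v\le Q$ and $0\le u\le v$.
\end{lemma}

\begin{proof}
Let $\gamma=\frac15\log P$. We first show that no integers $i\ge1$ and $j\ge0$ satisfy
\begin{equation}\label{eq:ij}
2\gamma\le i\sigma-j\ell\le3\gamma\qquad\text{and}\qquad i\eta\le\gamma.
\end{equation}
Suppose they do. Choose a matrix $X\in\F^{j\times i}$, a tuple $c\in W^i$ and a narrow coordinate $x$, uniformly and independently. Then choose $c'$ uniformly among the tuples in $W^i$ with $Xc'=Xc$.

There are at most $q^{js}$ possible values of $Xc\in D_s^j$, so $\Pr[c=c']\le q^{js}/|W|^i\le2^{-\gamma s}\le1/P$. Distinct tuples agree on fewer than $s$ live coordinates. Hence $\Pr[c(x)=c'(x)]\le2/P$.

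On the other hand, given $X$, $x$ and $Xc$, the vectors $c(x)$ and $c'(x)$ are independent and identically distributed in the set
\[
\Psi=\{y\in W(x)^i:\ Xy=Xc(x)\}.
\]
So they agree with probability at least $1/|\Psi|$. Averaging over $X$ for fixed $c$ and $x$ gives $\E|\Psi|\le1+2^{i\sigma}q^{-j}\le1+P^{3/5}$. By convexity, $\Pr[c(x)=c'(x)]\ge1/(1+P^{3/5})$, a contradiction.

By Dirichlet's approximation theorem, there are $u,v$ in the stated ranges with $\epsilon:=|v\sigma/\ell-u|\le1/Q\le\gamma/\ell$. If $\epsilon=0$ we are done. Otherwise the multiples of $v\sigma/\ell$ move around $\mathbb{R}/\mathbb{Z}$ in steps of length $\epsilon$, and they enter the interval $[2\gamma/\ell,3\gamma/\ell]\subset(0,1)$ within $1/\epsilon$ steps. So the first condition in~\eqref{eq:ij} has a solution with $i\le v/\epsilon$. The second must then fail, which gives $v\eta/\epsilon>\gamma$. Therefore $|\sigma-\ell u/v|=\ell\epsilon/v<\ell\eta/\gamma\le Q\eta$.
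\end{proof}

Together the two lemmas limit the number of scales at which the width can grow.

\begin{proposition}\label{prop:plateau}
Let $T=T(P)$ and $s_i=s_0\Lambda^i$, for integers $s_0\ge2L$ and $L^3\le\Lambda\le P/12$ such that $s_T\le k$. Fix sets $W_0,\dots,W_T\subseteq D$ containing $0$, with $kW_{i-1}\subseteq W_i$, and let $\sigma_i=\sigma(W_i\cap D_{s_i})$. Except with probability $2^{1-s_0}$, there is an index $1\le i<T$ such that
\[
\sigma_{i+1}-\sigma_{i-1}<\tfrac12\qquad\text{and}\qquad\log|W_i\cap D_{s_i}|\ge(\sigma_{i-1}-2\ell/\Lambda)\,s_i.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} to $W_{i-1}$ with $s=\rho=s_{i-1}$ and $s'=s_i$. Except with probability $\sum_i2^{-s_{i-1}}\le2^{1-s_0}$, the second inequality holds for all $1\le i\le T$. Assume that it does.

The sequence $\sigma_i$ is non-decreasing. Call $i$ a \emph{jump} if $\Delta_i=\sigma_i-\sigma_{i-1}\ge1/4$. For a jump, Lemma~\ref{lem:quant} applies with $\eta=2\Delta_i$, so $\sigma_i$ is within $2Q\Delta_i$ of one of at most $2Q^2$ fixed numbers. Consider the jumps with $\Delta\le\Delta_i<2\Delta$. Their values $\sigma_i$ are at least $\Delta$ apart and lie in $2Q^2$ intervals of length $8Q\Delta$, so there are $O(Q^3)$ of them. Summing over the powers of two $\Delta\in[1/4,\ell]$, there are $O(Q^3\log\ell)$ jumps in all. If $c_0$ is large enough, some two consecutive indices $i,i+1$ are not jumps.
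\end{proof}

If all the $W_i$ equal one additive subgroup, then the widths are multiples of $\log p$, and the first inequality says that $\sigma_{i-1}=\sigma_i=\sigma_{i+1}$.

\subsection{Proof of Lemma~\ref{lem:subfield}}

Apply Proposition~\ref{prop:plateau} with $W_i=W$, $s_0=s$ and $\Lambda=L^3$. Suppose that its conclusion holds at the index $i$, and that $W\cap D_s\ne0$. Write $t=s_i$ and $Z=W\cap D_t$. Then $Z$ has width $\sigma=u\log p$ for an integer $u\ge1$, and
\[
\log|Z|\ge(\sigma-\eta)t,\qquad\text{where }\eta=2/L^2.
\]
It suffices to find $\K c$ inside $Z$.

For each narrow coordinate $x$ of $Z$, choose an additive group $B_x$ of size exactly $p^u$ with $Z(x)\subseteq B_x\subseteq\F$. Its stabilizer $\K_x=\{\lambda\in\F:\lambda B_x\subseteq B_x\}$ is a subfield. Let $X\in\F^{u\times d}$ be uniformly random, and put
\[
\kappa_x=\{y\in B_x^d:\ Xy=0\}.
\]
Since $|B_x^d|=q^u$, we have $\E|\kappa_x|=2-q^{-u}$. We estimate the probability that $\kappa_x\ne0$ from both sides.

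\begin{claim}
For each narrow $x$, we have $\Pr_X[\kappa_x\ne0]\ge1/(8|\K_x|)$.
\end{claim}

\begin{proof}
Let $\zeta=|\kappa_x|-1$, so that $\E\zeta\ge1/2$. Pairs of vectors that are independent over $\F$ contribute at most $1$ to $\E\zeta^2$. Proportional pairs contribute at most $q^{-u}\sum_{\lambda\ne0}|B_x\cap\lambda B_x|^d$. In this sum each $\lambda\in\K_x^*$ gives $q^u$, and every other $\lambda$ gives at most $q^{u-1}$. So $\E\zeta^2\le|\K_x|+1\le2|\K_x|$. Now use $\Pr[\zeta>0]\ge(\E\zeta)^2/\E\zeta^2$.
\end{proof}

\begin{claim}
For a uniformly random narrow $x$, we have $\Pr_{X,x}[\kappa_x\ne0]\le5/P$.
\end{claim}

\begin{proof}
Call $X$ \emph{bad} if $\kappa_x\ne0$ for at least $t$ narrow coordinates. Fix a bad $X$. At each of these coordinates, the elements of $XZ^d\subseteq D_t^u$ take at most $q^u/2$ values. Hence $\log|XZ^d|\le(u\ell-1)t=(d\sigma-1)t$. So the group $V=\{c\in Z^d:Xc=0\}$ satisfies
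\[
\log|V|\ge(1-d\eta)t\ge t/2\ge\log P.
\]
A non-zero element of $V$ vanishes on fewer than $t$ live coordinates. Therefore a uniform $c\in V$ vanishes at a uniform narrow $x$ with probability at most $2/P$. But $c(x)$ is uniform on a subgroup of $\kappa_x$, so this probability is at least $\E_x[1/|\kappa_x|]$. By convexity, $\E_x|\kappa_x|\ge P/2$.

Markov's inequality now shows that $X$ is bad with probability at most $4/P$. If $X$ is not bad, then $\Pr_x[\kappa_x\ne0]\le1/P$.
\end{proof}

The claims give $\E_x[1/|\K_x|]\le40/P$. So at least $Pt/2\ge dt$ narrow coordinates have $|\K_x|\ge P/80$, and $t$ of them share the same subfield $\K$. The $\K$-span $\widetilde Z$ of $Z$ takes values in $B_x$ at these $t$ coordinates, so $\log|\widetilde Z|\le\sigma t$. Thus $Z$ has index at most $2^{\eta t}$ in $\widetilde Z$.

Intersect the groups $\lambda^{-1}Z$, where $\lambda$ runs over a basis of $\K$ over $\F_p$. The intersection has index at most $2^{d\eta t}<|\widetilde Z|$ in $\widetilde Z$, so it contains a word $c\ne0$. This word satisfies $\K c\subseteq Z$. \qed

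\section{Codewords that meet prescribed sets}\label{sec:hit}

In this section we prove Lemma~\ref{lem:hit}. Put $P=P_t$, $T=T(P)$, $N=M_t$ and $k=tP$. Then $D=C^\perp$ is a $P$-long $[N,k]$ MDS code. It suffices to find a set $S$ with $\dim D[S]\ge t$, and values $y_w\in Y_w$, such that
\begin{equation}\label{eq:goal}
\sum_{w\in S}\Tr(c(w)y_w)=0\qquad\text{for all }c\in D[S].
\end{equation}
Indeed, $D[S]$ is $\F$-linear, so~\eqref{eq:goal} says that $(y_w)_{w\in S}$ is orthogonal to $D[S]$. It is then the restriction of a word of $C$, and $|S|\ge\dim C+t$.

Say that $c\in D$ is \emph{active} at $w$ if $\Tr(c(w)y)\ne0$ for some $y\in Y_w$. As $Y_w$ is centered, its differences span the same $\F_p$-space as $Y_w$ does. So $c$ is active at $w$ exactly when $\Tr(c(w)y)$ is not constant on $Y_w$. Let $U^E$ be the additive group of words that are active only inside $E$, and let $U=U^\emptyset$. Words of $U$ satisfy~\eqref{eq:goal} for every choice of the $y_w$. We will choose $S$ so that all other words are sufficiently sensitive to this choice.

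\subsection{Removing words with few active coordinates}

\begin{lemma}\label{lem:sparse}
Let $b\ge1$ and $k'\ge2L$ be integers such that $\Lambda=bL^5$ satisfies $\Lambda\le P/12$ and $k'\Lambda^T\le k$. Then there is a set $S$ with $\dim D[S]\ge k'$ such that, for all $E\subseteq S$,
\[
\big[\,U^E\cap D[S]\;:\;U\cap D[S]\,\big]\le p^{|E|/b}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:plateau} with $W_i=U$ and $s_0=k'$. Also, for each $1\le i<T$ and each $E$ with $|E|\le bds_i$, apply Lemma~\ref{lem:lift} to $U^E$ with $s=s_i$, $s'=s_{i+1}$ and $\rho=bL^3s_i$. For a given $i$ there are at most $(N+1)^{bds_i}\le2^{2bL^2s_i}$ such sets $E$. So some order of the coordinates satisfies all these conclusions, and we fix one.

Let $i$ be the index given by the proposition. Write $s=s_i$, $s'=s_{i+1}$ and $\sigma=\sigma_{i-1}=\sigma_{i+1}$. Then
\begin{equation}\label{eq:flat}
\log|U\cap D_s|\ge(\sigma-2\ell/\Lambda)s,\qquad\log|U\cap D_{s'}|\le\sigma s'.
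\end{equation}
Choose $E_0$ to maximize $\dim_{\F_p}(U^{E_0}\cap D_s)-|E_0|/b$. Comparison with the empty set gives $|E_0|\le bds$.

We claim that $\log|U^{E_0}\cap D_s|\le\sigma s$. If not, this subgroup has width greater than $\sigma$ by~\eqref{eq:singleton}, and hence at least $\sigma+1$. The words of $U^{E_0}$ that vanish on $E_0$ belong to $U$. So Lemma~\ref{lem:lift} and~\eqref{eq:flat} give
\[
(\sigma+1)(s'-s-bL^3s)\le\log|U^{E_0}\cap D_{s'}|\le\sigma s'+|E_0|\ell.
\]
This implies $s'\le3bL^4s$, whereas $s'=bL^5s$. The claim follows.

Comparing $E_0$ with the empty set again, the claim and~\eqref{eq:flat} yield $|E_0|/b\le2\ell s/\Lambda$. Thus $|E_0|\le s/2$. Let $S$ be the set of live coordinates of $D_s$ outside $E_0$, so that $\dim D[S]\ge s/2\ge k'$. For $E\subseteq S$, the quotient $(U^E\cap D[S])/(U\cap D[S])$ embeds in $(U^{E_0\cup E}\cap D_s)/(U^{E_0}\cap D_s)$. By the choice of $E_0$, the latter has dimension at most $|E|/b$ over $\F_p$.
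\end{proof}

\subsection{Proof of Lemma~\ref{lem:hit} in characteristic two}

We use the defect form of Rado's theorem~\cite[Section 11.2]{Oxley}. Let $(\Gamma_w)_{w\in S}$ be non-empty finite subsets of a vector space $V$. Suppose that for every $E\subseteq S$, the span of $\bigcup_{w\notin E}\Gamma_w$ has codimension at most $|E|$. Then one can choose an element of each $\Gamma_w$ so that the chosen elements span $V$.

For $p=2$, equations~\eqref{eq:T} and~\eqref{eq:Pt} give $T\log L=O(\ell^{3/4}/\log\ell)=o(\log P)$. So Lemma~\ref{lem:sparse} applies with $b=1$ and $k'=t$. Let $S$ be the resulting set, and let $V$ be the space of $\F_2$-linear functionals on $D[S]$ that vanish on $U\cap D[S]$. For $y\in Y_w$, define $\psi_{w,y}\in V$ by $\psi_{w,y}(c)=\Tr(c(w)y)$.

Fix $y_w^0\in Y_w$ and put $\Gamma_w=\{\psi_{w,y}-\psi_{w,y_w^0}:y\in Y_w\}$. The common kernel of $\bigcup_{w\notin E}\Gamma_w$ is $U^E\cap D[S]$, so the hypothesis of Rado's theorem holds. We obtain $y^1_w\in Y_w$ such that the differences $\psi_{w,y_w^1}-\psi_{w,y_w^0}$ span $V$. Some subset of them sums to $\sum_w\psi_{w,y_w^0}$. Taking $y_w=y^1_w$ on this subset and $y_w=y_w^0$ elsewhere gives~\eqref{eq:goal}. \qed

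\subsection{Proof of Lemma~\ref{lem:hit} in odd characteristic}

When $p$ is large, a word can be active at many coordinates while all its traces are small modulo $p$. To measure this, define
\[
\|c\|_w=\max_{y,y'\in Y_w}\left\|\frac{\Tr(c(w)(y-y'))}{p}\right\|_{\mathbb{R}/\mathbb{Z}},
\]
where $\|\cdot\|_{\mathbb{R}/\mathbb{Z}}$ is the distance to the nearest integer. This quantity is symmetric and subadditive in $c$, and it is positive exactly when $c$ is active at $w$. Call $c$ \emph{short} if $0<\sum_w\|c\|_w^2<t\ell^3$. Assume, for a contradiction, that the lemma fails.

\begin{claim}\label{claim:short}
Every $D[S]$ of dimension at least $t$ contains a short word.
\end{claim}

\begin{proof}
We may assume that $\dim D[S]=t$. Choose the $y_w\in Y_w$ uniformly and independently, and let $\omega=e^{2\pi\mathrm{i}/p}$. The probability of~\eqref{eq:goal} equals
\[
q^{-t}\sum_{c\in D[S]}\ \prod_{w\in S}\E\,\omega^{\Tr(c(w)y_w)}.
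\]
Each $c\in U$ contributes $1$ to the sum. We have $1-\cos2\pi z\ge8\|z\|^2_{\mathbb{R}/\mathbb{Z}}$ and $|Y_w|\le2\ell$, so the factor for $w$ has squared absolute value at most $1-4\|c\|_w^2/\ell^2$. Hence a word outside $U$ that is not short contributes at most $e^{-2t\ell}<q^{-t}$ in absolute value. If there were no short word, the probability would be positive.
\end{proof}

Set
\[
k'=tL^{3T},\qquad\delta=(5k')^{-T-1},\qquad b=(k')^8/\delta^2.
\]
Then $\log k'=O(T\log t)$ and $\log b=O(T^2\log t)$. By~\eqref{eq:T} and~\eqref{eq:Pt},
\[
\log\big(k'(bL^5)^T\big)=O(T^3\log t)=O\Big(\frac{\ell^9\log^3\ell\cdot\log t}{\log^9P}\Big)=O\Big(\frac{\log P}{\log^7\ell}\Big).
\]
So Lemma~\ref{lem:sparse} applies. Shrinking the resulting set $S$, we obtain a code $D'=D[S]$ of dimension exactly $k'$ in which every word outside $U$ is active at $b$ or more coordinates. As a code on $S$, it is $P$-long.

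\begin{claim}\label{claim:E}
There is a set $E\subseteq S$ with $|E|<b$ such that $\|c\|_w\le\delta$ for all short $c\in D'$ and all $w\in S\setminus E$.
\end{claim}

\begin{proof}
Let $j_0=k'L+1$ and start with $E=\emptyset$. At step $j$, if some short $c_j\in D'$ has $\|c_j\|_{w_j}>\delta$ with $w_j\notin E$, add to $E$ all $w$ with $\|c_j\|_w>\delta/j_0$. Otherwise stop.

Suppose that $j_0$ steps are completed. Consider a signed sum $c$ of a non-empty subset of $c_1,\dots,c_{j_0}$, with largest index $j$. Then $\|c\|_{w_j}>\delta-(j-1)\delta/j_0>0$. So the $2^{j_0}>|D'|$ subset sums are distinct, which is impossible. The process therefore stops with $|E|\le j_0\cdot t\ell^3(j_0/\delta)^2<b$.
\end{proof}

For $c\in D'$, let $\|c\|=\max_{w\in S\setminus E}\|c\|_w$. Every short word of $D'$ satisfies $0<\|c\|\le\delta$. For $0\le i\le T$, put
\[
\delta_i=(5k')^i\delta,\qquad W_i=\{c\in D':\|c\|\le\delta_i\}.
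\]
Then $k'W_{i-1}\subseteq W_i$. Apply Proposition~\ref{prop:plateau} to $D'$ with $s_0=t$ and $\Lambda=L^3$. Fix an order and an index $i$ for which its conclusion holds, and write $s=s_i$.

We choose words $c_1,\dots,c_{s-t}\in D'_s$ and coordinates $w_1,\dots,w_{s-t}\notin E$ in turn. By Claim~\ref{claim:short}, some short word of $D'_s$ vanishes at $w_1,\dots,w_{j-1}$. Multiplying it by a positive integer multiplies its norm by that integer, as long as the result is at most $1/2$. So it has an integer multiple $c_j$ with $2\delta_i<\|c_j\|\le3\delta_i$. Let $w_j$ be a coordinate where this norm is attained.

Take two different subsets of the $c_j$, and let $j$ be the first index at which they differ. At the coordinate $w_j$, the difference of their sums is $\pm c_j(w_j)$, so this difference has norm greater than $2\delta_i$. Hence the translates of $W_i\cap D'_s$ by the $2^{s-t}$ subset sums are disjoint. They all lie in $W_{i+1}\cap D_s'$, because $(3s+1)\delta_i\le\delta_{i+1}$. By~\eqref{eq:singleton} and the monotonicity of width,
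\[
\sigma_{i+1}\ge\frac{\log|W_{i+1}\cap D_s'|}{s}\ge\frac{\log|W_i\cap D'_s|+s-t}{s}\ge\sigma_{i-1}+1-\frac{2\ell+1}{L^3}.
\]
This contradicts $\sigma_{i+1}-\sigma_{i-1}<1/2$. \qed

\section{Open problems}\label{sec:open}

For two local groups and $a,h,r-a-h=\Theta(n)$, the smallest possible field size is now known to be superpolynomial, while the best constructions are exponential. Several questions remain.
\begin{itemize}
\itemsep=0ex
\item For $g=2$ and constant $a,h$, is $q\ge r^{\Omega(\min\{a,h\})}$? It would already be interesting to show that the exponent tends to infinity. Our method cannot do this as it stands, because Lemma~\ref{lem:hit} needs many more than $\log q$ local parities.
\item Do two groups with $a=1$ and $h=\lfloor r/2\rfloor$ need a field of superpolynomial size?
\item Does~\eqref{eq:main2} hold in every characteristic? The only source of the difference is the choice of $P_t$ in~\eqref{eq:Pt}.
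\end{itemize}

\end{document}
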